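\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ptwo}{\mathcal{P}_2(\R^d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\AC}{AC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

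\begin{document}

\title[From large deviations to gradient flows: a short proof]
{From large deviations to Wasserstein gradient flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Maas and Renger proved that, in every dimension, the large
deviation rate functional of independent diffusing particles agrees for
short times with one half of the Jordan--Kinderlehrer--Otto functional,
in the sense of $\Gamma$-convergence. Their recovery sequence is
obtained by smoothing a Wasserstein geodesic with the Fokker--Planck
semigroup. We give a simpler proof of the same theorem, in which the
Kantorovich potential is truncated and mollified instead. The competing
curves are then exact geodesics, and their cost is found by a change of
variables. The construction uses no semigroup, no theory of gradient
flows and no convexity of the drift potential.
\end{abstract}

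\maketitle

\section{Introduction}

Adams, Dirr, Peletier and Zimmer \cite{ADPZ} discovered that the
Wasserstein gradient structure of a diffusion equation can be read off
from the fluctuations of the underlying particles. The version of their
result that holds in all dimensions is due to Erbar, Maas and Renger
\cite{EMR}, and this note gives a short proof of it. We begin with an
informal account. Precise statements follow in Section~\ref{sec:main}.

\subsection*{Large deviations for diffusing particles}
Take $n$ independent solutions of
$\mathrm{d}X=-\nabla\Psi(X)\dd t+\sqrt2\dd W$ in $\R^d$, whose initial
empirical measure approaches $\rho_0$. As $n\to\infty$, the empirical
measure follows the Fokker--Planck equation
\begin{equation}\label{eq:FP}
 \partial_t\rho_t=\cL\rho_t\;,\qquad
 \cL\rho:=\Delta\rho+\dive(\rho\nabla\Psi)\;.
\end{equation}
The probability of finding it near some other measure $\bar\rho$ at time
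$\tau$ behaves like $\exp(-nI_\tau(\bar\rho\,|\,\rho_0))$. The rate
$I_\tau$ is the least cost of steering \eqref{eq:FP} from $\rho_0$ to
$\bar\rho$, see \cite{DG,DLR}.

\subsection*{The Wasserstein gradient structure}
Let $\F$ be the entropy relative to $e^{-\Psi}\dd x$. Jordan,
Kinderlehrer and Otto \cite{JKO} showed that \eqref{eq:FP} arises, as
$\tau\to0$, from repeated minimisation of
\[
 J_\tau(\bar\rho\,|\,\rho_0):=\F(\bar\rho)-\F(\rho_0)
 +\frac1{2\tau}W_2^2(\rho_0,\bar\rho)\;.
\]

\subsection*{Relating $I_\tau$ and $J_\tau$}
The two functionals are linked by the $\Gamma$-limit
\begin{equation}\label{eq:Gamma}
 I_\tau(\,\cdot\,|\,\rho_0)-\frac1{4\tau}W_2^2(\rho_0,\cdot\,)
 \;\longrightarrow\;\frac12\F(\,\cdot\,)-\frac12\F(\rho_0)
 \qquad(\tau\to0)\;.
\end{equation}
In \cite{ADPZ} this was established for nearly uniform measures on an
interval. Duong, Laschos and Renger \cite{DLR} obtained the lower bound
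in any dimension. For the upper bound they used the geodesic from
$\rho_0$ as a competitor, which is effective when the Fisher information
is integrable along it. To arrange this, they approximated the target by
measures with the same tails as $\rho_0$. On the line the optimal map is
then the identity outside a compact set, but in higher dimensions this
fails.

The proof in \cite{EMR} gets round the obstacle by running the semigroup
of \eqref{eq:FP} for a time $\eps$ from each point of the geodesic. It
draws on the contractivity of the semigroup, the dissipation of entropy,
the decay of the Fisher information, displacement convexity and a
uniform convergence lemma. The resulting errors are balanced by an
implicitly defined function $\eps(\tau)$. This regularisation was
developed further in \cite{BM,MTV}. Pointwise expansions, under
additional assumptions on the marginals or the optimal potentials, can
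be found in \cite{Pal,CT,CRLVP,NPPT}.

\subsection*{Choosing the map instead of the target}
We return to the strategy of \cite{DLR}, with one change: we prescribe
the optimal map and let the target be its image. If
$u\in C_c^\infty(\R^d)$ and $\Hess u>-\Id$, then $\id+\nabla u$ is
automatically optimal, smooth, and equal to the identity far out. For
such maps the upper bound is a direct computation. It remains to see
that they reach every target approximately, with no excess of entropy.
For this we replace the Kantorovich potential $u$ of the target by
\[
 \eta_\eps*\big(\theta\,(u+k)^+\big)\;,\qquad
 k\gg1\;,\quad 0<\theta<1\;,
\]
and apply Fatou's lemma. None of these parameters has to be tuned
against $\tau$. The one substantial input is the almost everywhere
Monge--Amp\`ere equation for Brenier's map, which already lies behind
McCann's proof of displacement convexity \cite{McC}.

Bounding the cost by the Fisher information along a geodesic is a known
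idea \cite{DLR,CT}, and so is computing that quantity from a smooth
potential \cite{CRLVP}. Convex potentials have also served as unknowns
in the JKO scheme \cite{BCMO}, and truncation and mollification are
standard operations on them. What we add is the density statement in
Claim~\ref{claim:dense} and its use in proving \eqref{eq:Gamma}.

\subsection*{Structure of the paper}
The theorem is stated in Section~\ref{sec:main}, and the classical facts
we need are listed in Section~\ref{sec:ingredients}. The new argument is
in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives the lower
bound, following \cite{DLR}. That bound rests on a chain rule for the
entropy, which is quoted in \cite{EMR}. The appendix derives the part we
need from Claim~\ref{claim:dense}, so that no result of \cite{DLR,EMR}
is assumed.

\section{Statement of the main result}\label{sec:main}

We write $\D=C_c^\infty(\R^d)$, and $\|\cdot\|_\rho$ for the norm of
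$L^2(\rho;\R^d)$.

\subsubsection*{The Wasserstein metric}
The set $\Ptwo$ of probability measures with finite second moment
carries the distance $W_2$. Its square $W_2^2(\rho,\sigma)$ is the
minimum of $\int|x-y|^2\dd\pi$ over couplings $\pi$ of $\rho$ and
$\sigma$. By $\AC^2(\rho_0,\rho_1)$ we mean the curves
$(\rho_t)_{t\in[0,1]}$ in $\Ptwo$ from $\rho_0$ to $\rho_1$ for which
some $m\in L^2(0,1)$ satisfies $W_2(\rho_s,\rho_t)\le\int_s^tm$ whenever
$s<t$.

\subsubsection*{The relative entropy}
Fix $\Psi\in C^2(\R^d)$ with $\Hess\Psi\ge\lambda\,\Id$ for some
$\lambda\in\R$, and let $\nu=e^{-\Psi}\dd x$. For
$\rho=g_\rho\nu\in\Ptwo$, the entropy and the Fisher information are
\[
 \F(\rho):=\int\log g_\rho\dd\rho\;,\qquad
 \G(\rho):=\int_{\{g_\rho>0\}}\frac{|\nabla g_\rho|^2}{g_\rho}\dd\nu\;.
\]
Both are $+\infty$ if $\rho$ has no density, and $\G(\rho)=+\infty$ also
if $g_\rho\notin W^{1,1}_{\rm loc}(\R^d)$. Since $\rho$ has a second
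moment and $\Psi\ge-C(1+|x|^2)$, the negative part of $\log g_\rho$ is
$\rho$-integrable.

\subsubsection*{The large deviation rate functional}
For a distribution $s$, put
\[
 \|s\|_{-1,\rho}^2:=\sup_{\phi\in\D}
 \big\{2\ip{s,\phi}-\|\nabla\phi\|_\rho^2\big\}\;.
\]
As in \cite{EMR}, the rate functional is defined by
\begin{equation}\label{eq:rate}
 I_\tau(\bar\rho\,|\,\rho_0):=\inf_{(\rho_t)\in\AC^2(\rho_0,\bar\rho)}
 \frac1{4\tau}\int_0^1
 \|\partial_t\rho_t-\tau\cL\rho_t\|_{-1,\rho_t}^2\dd t\;.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.2]{EMR}}]\label{th:main}
Let $\Psi\in C^2(\R^d)$ be $\lambda$-convex, and let
$\rho_0,\rho_1\in\Ptwo$ with $\G(\rho_0)<\infty$.
\begin{itemize}
\item[(i)] If $\rho_1^\tau\in\Ptwo$ and $W_2(\rho_1^\tau,\rho_1)\to0$ as
$\tau\to0$, then
\[
 \liminf_{\tau\to0}\Big(I_\tau(\rho_1^\tau\,|\,\rho_0)
 -\frac{W_2^2(\rho_0,\rho_1^\tau)}{4\tau}\Big)
 \ge\frac12\F(\rho_1)-\frac12\F(\rho_0)\;.
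\]
When $\nu(\R^d)<\infty$, weak convergence of $\rho_1^\tau$ to $\rho_1$
is enough.
\item[(ii)] There are $\rho_1^\tau\in\Ptwo$ with
$W_2(\rho_1^\tau,\rho_1)\to0$ and
\[
 \limsup_{\tau\to0}\Big(I_\tau(\rho_1^\tau\,|\,\rho_0)
 -\frac{W_2^2(\rho_0,\rho_1^\tau)}{4\tau}\Big)
 \le\frac12\F(\rho_1)-\frac12\F(\rho_0)\;.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The right-hand sides make sense because $\G(\rho_0)<\infty$ forces
$\F(\rho_0)<\infty$; see \eqref{eq:score} and Lemma~\ref{lem:subgrad}.
If $\F(\rho_0)<\infty$ is assumed instead of deduced, our proof of (ii)
applies to every $\Psi\in C^1(\R^d)$ with $\Psi\ge-C(1+|x|^2)$. On the
other hand, the argument of \cite{EMR} has a by-product that ours does
not: when $\G(\rho_1)<\infty$, one can take $\rho_1^\tau=\rho_1$ in (ii).
\end{remark}

\section{Ingredients of the proof}\label{sec:ingredients}

\subsection*{Vector fields and curves}
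We say that $w\in L^2(\rho;\R^d)$ \emph{represents} a distribution $s$
if $\ip{s,\phi}=\int w\cdot\nabla\phi\dd\rho$ for all $\phi\in\D$. In
that case
\begin{equation}\label{eq:represent}
 \|s\|_{-1,\rho}\le\|w\|_\rho\;,
\end{equation}
with equality if $w$ lies in the closure $H_\rho$ of
$\{\nabla\phi:\phi\in\D\}$ in $L^2(\rho;\R^d)$. By the Riesz theorem,
each $s$ of finite norm has a unique representative in $H_\rho$. This
defines the inner product $\ip{\cdot,\cdot}_{-1,\rho}$.

For $(\rho_t)\in\AC^2(\rho_0,\rho_1)$, the speed
$|\dot\rho_t|=\lim_{h\to0}W_2(\rho_{t+h},\rho_t)/|h|$ exists a.e.\ and
is the smallest admissible function $m$. For a.e.\ $t$ one has
$\|\partial_t\rho_t\|_{-1,\rho_t}=|\dot\rho_t|$ and
$\ip{\partial_t\rho_t,\phi}=\frac{\mathrm d}{\mathrm dt}\int\phi\dd\rho_t$
for all $\phi\in\D$; see \cite[Theorems 1.1.2 and 8.3.1]{AGS}. In
particular,
\begin{equation}\label{eq:BB}
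 W_2^2(\rho_0,\rho_1)\le
 \int_0^1\|\partial_t\rho_t\|_{-1,\rho_t}^2\dd t<\infty\;.
\end{equation}

\subsection*{Relative entropy and Fisher information}
Entropy relative to a finite measure is weakly lower semicontinuous
\cite[Lemma 9.4.3]{AGS}. This covers $\F$ when $\nu(\R^d)<\infty$. In
general, $\F(\rho)$ equals the entropy relative to a standard Gaussian
plus $\int(\Psi-\frac12|x|^2)\dd\rho$ plus a constant. So $\F$ is always
lower semicontinuous for $W_2$.

If $\G(\rho)<\infty$, the field $\xi_\rho:=\nabla g_\rho/g_\rho$
satisfies $\|\xi_\rho\|_\rho^2=\G(\rho)$. Integration by parts gives
\begin{equation}\label{eq:score}
 \int\xi_\rho\cdot V\dd\rho=\int(\nabla\Psi\cdot V-\dive V)\dd\rho\;,
 \qquad V\in C_c^\infty(\R^d;\R^d)\;.
\end{equation}
Taking $V=\nabla\phi$ shows that $\xi_\rho$ represents $-\cL\rho$.

\subsection*{Optimal maps}
By Alexandrov's theorem, a finite convex function has a second order
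Taylor expansion at almost every point. Its gradient and Hessian are
understood in this pointwise sense. We use the following two facts, due
to Knott--Smith, Brenier and McCann; see
\cite[Theorems 2.12 and 4.8]{Vil} and \cite[Theorem 4.4]{McC}. Let
$\rho,\sigma\in\Ptwo$ have Lebesgue densities $f_\rho,f_\sigma$.
\begin{itemize}
\item[(a)] There is a convex $\varphi$ with
$(\nabla\varphi)_\#\rho=\sigma$. Any such $\varphi$ satisfies
$W_2(\rho,\sigma)=\|\nabla\varphi-\id\|_\rho$.
\item[(b)] Any such $\varphi$ satisfies
$f_\rho=f_\sigma(\nabla\varphi)\det\Hess\varphi$, $\rho$-almost
everywhere.
\end{itemize}
If $\sigma$ has compact support, we may take $\varphi$ finite and
Lipschitz on $\R^d$. Indeed, replacing it by
$\sup_{y\in\supp\sigma}\{x\cdot y-\varphi^*(y)\}$ changes neither
$\varphi$ nor $\nabla\varphi$ outside a $\rho$-null set.

We write $\varphi=\frac12|x|^2+u$, and set
$\rho^u:=(\id+\nabla u)_\#\rho$ and
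\[
 \ell_u(x):=\Psi\big(x+\nabla u(x)\big)-\Psi(x)
 -\log\det\big(\Id+\Hess u(x)\big)\;.
\]
Then (b) takes the form
\begin{equation}\label{eq:MA}
 g_{\rho^u}\circ(\id+\nabla u)=g_\rho\,e^{\ell_u}
 \qquad\rho\text{-a.e.}
\end{equation}
Our class of good potentials is
\[
 \U:=\{u\in\D:\ \Id+\Hess u(x)\text{ is positive definite for all }x\}\;.
\]
For $u\in\U$, the function $\frac12|x|^2+u$ is smooth and uniformly
convex, so $\id+\nabla u$ is a diffeomorphism of $\R^d$. In this case
\eqref{eq:MA} is the usual change of variables, valid Lebesgue-a.e., and
$W_2(\rho,\rho^u)=\|\nabla u\|_\rho$ by (a).

\section{Proof of the main result}

\subsection{Upper bound}\label{sec:upper}

Part (ii) follows from two claims.

\begin{claim}\label{claim:smooth}
Let $\G(\rho_0)<\infty$ and $u\in\U$. There is a constant $K<\infty$
such that, for all $\tau>0$,
\[
 I_\tau(\rho_0^u\,|\,\rho_0)-\frac{W_2^2(\rho_0,\rho_0^u)}{4\tau}
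 \le\frac12\int\ell_u\dd\rho_0+K\tau\;.
\]
\end{claim}

\begin{claim}\label{claim:dense}
Let $\rho,\sigma\in\Ptwo$, where $\rho$ has a density and
$\F(\sigma)<\infty$. There are $u_n\in\U$ with
\[
 W_2(\rho^{u_n},\sigma)\to0\qquad\text{and}\qquad
 \limsup_{n\to\infty}\int\ell_{u_n}\dd\rho\le\F(\sigma)-\F(\rho)\;.
\]
The right-hand side is allowed to be $-\infty$.
\end{claim}

Indeed, if $\F(\rho_1)=\infty$, we take $\rho_1^\tau=\rho_1$. Otherwise
we apply Claim~\ref{claim:dense} to $\rho_0$ and $\rho_1$, and let $K_n$
be the constant of Claim~\ref{claim:smooth} for $u_n$. Let
$n(\tau)\to\infty$ so slowly that $K_{n(\tau)}\tau\to0$. Then
$\rho_1^\tau:=\rho_0^{u_{n(\tau)}}$ is a recovery sequence.

\begin{proof}[Proof of Claim \ref{claim:smooth}]
Put $T_t=\id+t\nabla u$ and $\rho_t=(T_t)_\#\rho_0$ for $t\in[0,1]$.
This curve is Lipschitz for $W_2$. Its derivative $\partial_t\rho_t$ is
represented by the smooth, compactly supported field
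$b_t:=\nabla u\circ T_t^{-1}$, and
$\|b_t\|_{\rho_t}=W_2(\rho_0,\rho_0^u)$.

Since $tu\in\U$, we have
$g_{\rho_t}\circ T_t=g_{\rho_0}e^{\ell_{tu}}$. Hence
$g_{\rho_t}\in W^{1,1}_{\rm loc}$, and differentiation in $x$ yields
\[
 \xi_{\rho_t}\circ T_t=(DT_t)^{-1}(\xi_{\rho_0}+\nabla\ell_{tu})
 \qquad\rho_0\text{-a.e.}
\]
As $u$ has compact support, $(DT_t)^{-1}$ and $\nabla\ell_{tu}$ are
bounded uniformly in $t$ and $x$. Therefore
$K:=\frac14\sup_t\G(\rho_t)$ is finite. Next, \eqref{eq:score} gives
\[
 \int\xi_{\rho_t}\cdot b_t\dd\rho_t
 =\int\Big(\nabla\Psi(T_t)\cdot\nabla u
 -\tr\big[\Hess u\,(DT_t)^{-1}\big]\Big)\dd\rho_0
 =\frac{\mathrm d}{\mathrm dt}\int\ell_{tu}\dd\rho_0\;.
\]
The field $b_t+\tau\xi_{\rho_t}$ represents
$\partial_t\rho_t-\tau\cL\rho_t$. By \eqref{eq:represent}, expanding its
square,
\[
 \|\partial_t\rho_t-\tau\cL\rho_t\|_{-1,\rho_t}^2
 \le W_2^2(\rho_0,\rho_0^u)
 +2\tau\frac{\mathrm d}{\mathrm dt}\int\ell_{tu}\dd\rho_0+4K\tau^2\;.
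\]
Integrate over $t\in[0,1]$ and divide by $4\tau$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:dense}]
The normalised restrictions of $\sigma$ to large balls converge to
$\sigma$ in $W_2$ and in entropy, by dominated convergence. So we may
assume that $\sigma$ has compact support. Choose a Lipschitz convex
$\varphi=\frac12|x|^2+u$ with $\rho^u=\sigma$. By \eqref{eq:MA},
$\ell_u=\log g_\sigma(\nabla\varphi)-\log g_\rho$ holds $\rho$-a.e. Thus
$\ell_u^+\in L^1(\rho)$ and
\begin{equation}\label{eq:total}
 \int\ell_u\dd\rho=\F(\sigma)-\F(\rho)\;.
\end{equation}

Let $\eta_\eps$ be a standard mollifier. Take $\theta,\eps\in(0,1)$, and
take $k>0$ such that $\{u=-k\}$ is Lebesgue-null, which excludes only
countably many $k$. Define
\[
 w:=\eta_\eps*\big(\theta\,(u+k)^+\big)\;.
\]
Because $\varphi$ is Lipschitz, the open set $A_k:=\{u>-k\}$ is bounded,
and $(u+k)^+$ is Lipschitz with compact support. Moreover,
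\[
 \tfrac12|x|^2+(u+k)^+=\max\big\{\varphi+k,\tfrac12|x|^2\big\}
\]
is convex. It follows that $\Hess w\ge-\theta\,\Id$, so $w\in\U$. For
fixed $k$, the support and the gradient of $w$ are bounded uniformly in
$\theta$ and $\eps$. Consequently,
\begin{equation}\label{eq:above}
 \ell_w\le C_k-d\log(1-\theta)\;.
\end{equation}

We now remove the three parameters in turn. Wherever a function has a
second order Taylor expansion, the gradients and Hessians of its
mollifications converge to those of the expansion. (The remainder is
$o(\eps^2)$ on the ball of radius $\eps$, while
$\|D^j\eta_\eps\|_{L^1}=O(\eps^{-j})$.) So, as $\eps\to0$, we have
$\nabla w\to\theta\one_{A_k}\nabla u$ and
$\ell_w\to\one_{A_k}\ell_{\theta u}$ almost everywhere. By
\eqref{eq:above} and Fatou's lemma,
\[
 \limsup_{\eps\to0}\int\ell_w\dd\rho\le\int_{A_k}\ell_{\theta u}\dd\rho\;.
\]
Since $\Id+\theta\Hess u\ge\theta(\Id+\Hess u)\ge0$, we also have
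\[
 \ell_{\theta u}\le\ell_u+\big[\Psi(x+\theta\nabla u)-\Psi(x+\nabla u)
 -d\log\theta\big]\;,
\]
and the bracket tends to zero uniformly on $A_k$ as $\theta\to1$.
Finally $A_k\uparrow\R^d$, so \eqref{eq:total} yields
\[
 \limsup_{k\to\infty}\,\limsup_{\theta\to1}\,\limsup_{\eps\to0}
 \int\ell_w\dd\rho\le\F(\sigma)-\F(\rho)\;.
\]
In the same iterated limit,
$W_2(\rho^w,\sigma)\le\|\nabla w-\nabla u\|_\rho\to0$ by dominated
convergence. Choosing first $k$, then $\theta$, then $\eps$ produces the
sequence $(u_n)$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Here the argument is that of \cite{DLR}. It needs one half of the chain
rule for $\F$, which we prove in the appendix.

\begin{lemma}\label{lem:chain}
Let $(\rho_t)\in\AC^2(\rho_0,\bar\rho)$, and suppose that
$\F(\rho_0)<\infty$ and
$\int_0^1\|\cL\rho_t\|_{-1,\rho_t}^2\dd t<\infty$. Then
\[
 \F(\bar\rho)-\F(\rho_0)\le
 -\int_0^1\ip{\partial_t\rho_t,\cL\rho_t}_{-1,\rho_t}\dd t\;.
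\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Consider any curve with finite cost in \eqref{eq:rate}. By \eqref{eq:BB}
and the triangle inequality, it satisfies the assumptions of
Lemma~\ref{lem:chain}. Expand the square in \eqref{eq:rate} and discard
the term $\tau^2\|\cL\rho_t\|^2_{-1,\rho_t}$. Then \eqref{eq:BB} and the
lemma give
\[
 I_\tau(\bar\rho\,|\,\rho_0)\ge\frac{W_2^2(\rho_0,\bar\rho)}{4\tau}
 +\frac12\F(\bar\rho)-\frac12\F(\rho_0)
\]
for every $\tau>0$ and $\bar\rho\in\Ptwo$. Both assertions of (i) follow
on taking $\bar\rho=\rho_1^\tau$, by the lower semicontinuity of $\F$ in
the respective topology.
\end{proof}

\appendix
\section{The chain rule inequality}

The usual route to the chain rule goes through a subgradient inequality
\cite[Section 10.1]{AGS}, and we follow it. Claim~\ref{claim:dense},
whose proof did not use the chain rule, reduces that inequality to
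smooth maps.

\begin{lemma}\label{lem:subgrad}
Let $\rho\in\Ptwo$, and suppose that $\xi\in L^2(\rho;\R^d)$ represents
$-\cL\rho$. Then, for all $\sigma\in\Ptwo$ and $\phi\in\D$,
\begin{equation}\label{eq:subgrad}
 \F(\rho)\le\F(\sigma)+\int\phi\dd(\rho-\sigma)
 +\|\xi-\nabla\phi\|_\rho\,W_2(\rho,\sigma)+C_\phi W_2^2(\rho,\sigma)\;,
\end{equation}
where $C_\phi=\frac12(|\lambda|+\|\Hess\phi\|_\infty)$. In particular,
$\F(\rho)<\infty$.
\end{lemma}

\begin{proof}
First, $\rho$ has a density. Indeed, $\Delta\rho=\dive\mu$ for the
locally finite vector measure $\mu=(\xi-\nabla\Psi)\rho$. Let $E$ be the
fundamental solution of $\Delta$, and let $B$ be a ball. The function
$\sum_i\partial_iE*(\one_B\mu_i)$ is locally integrable, because
$\nabla E$ is. In $B$ it differs from $\rho$ by a harmonic distribution,
which is smooth by Weyl's lemma.

Let $u\in\U$. The $\lambda$-convexity of $\Psi$ and the inequality
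$\log\det(\Id+\Hess u)\le\Delta u$ give
\[
 -\int\ell_u\dd\rho
 \le\ip{\cL\rho,u}+\frac{|\lambda|}2\|\nabla u\|_\rho^2
 =-\int\xi\cdot\nabla u\dd\rho+\frac{|\lambda|}2\|\nabla u\|_\rho^2\;.
\]
Write $\xi=\nabla\phi+(\xi-\nabla\phi)$. Applying Taylor's formula to
$\phi(x+\nabla u)$ for the first summand, and the Cauchy--Schwarz
inequality to the second, we get
\[
 -\int\ell_u\dd\rho\le\int\phi\dd(\rho-\rho^u)
 +\|\xi-\nabla\phi\|_\rho\|\nabla u\|_\rho+C_\phi\|\nabla u\|_\rho^2\;.
\]
We may assume that $\F(\sigma)<\infty$. Insert the sequence from
Claim~\ref{claim:dense}, and note that
$\|\nabla u_n\|_\rho=W_2(\rho,\rho^{u_n})\to W_2(\rho,\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Set $\rho_t=\rho_0$ for $t<0$. For a.e.\ $t\in(0,1)$, let
$\xi_t\in H_{\rho_t}$ represent $-\cL\rho_t$. By assumption,
$t\mapsto\|\xi_t\|_{\rho_t}$ is in $L^2(0,1)$. The function
$t\mapsto\F(\rho_t)$ is lower semicontinuous on $[0,1]$, hence bounded
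below. It is then integrable, by \eqref{eq:subgrad} with $\sigma=\rho_0$
and $\phi=0$. For $h\in(0,1)$, put
\[
 Q_h(t):=\frac{\F(\rho_t)-\F(\rho_{t-h})}h\;.
\]
Using \eqref{eq:subgrad} with $\rho=\rho_t$ and $\sigma=\rho_{t-h}$, we
find that, for a.e.\ $t$ and all $\phi\in\D$,
\[
 \limsup_{h\to0}Q_h(t)\le\ip{\partial_t\rho_t,\phi}
 +\|\xi_t-\nabla\phi\|_{\rho_t}\,|\dot\rho_t|\;.
\]
As $\nabla\phi\to\xi_t$ in $L^2(\rho_t;\R^d)$, the right-hand side tends
to $-\ip{\partial_t\rho_t,\cL\rho_t}_{-1,\rho_t}$.

The choice $\phi=0$ gives
$Q_h\le\|\xi_t\|_{\rho_t}M+\frac{|\lambda|}2M^2$, where
$M(t):=\sup_{h>0}\frac1h\int_{t-h}^t|\dot\rho_s|\dd s$. This bound is
integrable, since $M\in L^2(0,1)$ by the Hardy--Littlewood maximal
inequality. Fatou's lemma therefore yields
\[
 \limsup_{h\to0}\int_0^1Q_h(t)\dd t\le
 -\int_0^1\ip{\partial_t\rho_t,\cL\rho_t}_{-1,\rho_t}\dd t\;.
\]
Finally,
$\int_0^1Q_h\dd t=\frac1h\int_{1-h}^1\F(\rho_t)\dd t-\F(\rho_0)$. By
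lower semicontinuity, the lower limit of this expression is at least
$\F(\bar\rho)-\F(\rho_0)$.
\end{proof}

\end{document}
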